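\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Th}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{Remark}[subsection]{Remark}
\newtheorem{Example}[subsection]{Example}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Fs}{\mathbf{F}^{s}}
\newcommand{\Fb}{\overline{\mathbf{F}}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
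\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Severi--Brauer surfaces over arbitrary fields]{Finite groups of birational automorphisms of Severi--Brauer surfaces over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every non-trivial Severi--Brauer surface $V$ over every field, including imperfect fields of characteristic $3$, we classify the finite subgroups of $\mathrm{Bir}(V)$ up to isomorphism and up to conjugacy. This answers a question of Shramov. We also consider non-trivial Severi--Brauer varieties of any odd prime degree $p$ in characteristic zero. We show that their finite groups of birational automorphisms have odd order, and that those whose order exceeds a constant depending only on $p$ are isomorphic to groups of biregular automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Finite subgroups of the plane Cremona group $\Bir(\PP^2_{\F})$ are well understood for $\F=\mathbb{C}$ (see~\cite{DI} and~\cite{CTZ}). Over a non-closed field their classification involves arithmetic, and the plane has twisted forms for which the same problem can be posed.

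\begin{definition}
A \emph{Severi--Brauer variety of degree $p$} over a field $\F$ is a variety that becomes isomorphic to $\PP^{p-1}$ over an algebraic closure of $\F$. It is \emph{non-trivial} if there is no such isomorphism over $\F$.
\end{definition}

Shramov~\cite{Shramov1} listed the finite groups that act birationally on at least one non-trivial Severi--Brauer surface in characteristic zero. In~\cite[\S1]{Shramov1} he asked for a classification for each individual surface, in terms of the field and the central simple algebra. Vikulova obtained one over $\Q$.

\begin{Th}[{\cite[Theorem 1.3]{Vikulova}}]\label{th:Q}
For a non-trivial Severi--Brauer surface $V$ over $\Q$, the finite subgroups of $\Aut(V)$ and of $\Bir(V)$ are, up to isomorphism, exactly the subgroups of $\Z/3\Z$ and of $(\Z/3\Z)^2$, respectively.
\end{Th}

She also found the maximal ranks of elementary abelian $3$-subgroups over perfect fields of characteristic other than $2$ and $3$. Recently Sonina~\cite{Sonina2} proved that in positive characteristic other than $3$, every finite subgroup of $\Bir(V)$ embeds either into $(\Z/3\Z)^3$ or into the automorphism group of $V$ over the perfect closure. She left characteristic $3$ open; there $V$ becomes trivial over the perfect closure.

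We answer Shramov's question with no assumption on the field. Let $V$ be a non-trivial Severi--Brauer surface over $\F$, and let $A$ be its division algebra. Write $\mu_n(\F)$ for the group of $n$-th roots of unity in $\F$, and $\zeta_n$ for a primitive $n$-th root of unity. An integer $n>1$ prime to the characteristic is \emph{admissible} if $\mu_n(\F)$ is trivial and $\F(\zeta_n)$ is a cubic extension of $\F$ over which $V$ has a point. In this case put
$$
\Gamma_n=\langle\zeta_n\rangle\rtimes\Gal(\F(\zeta_n)/\F)\simeq \Z/n\Z\rtimes\Z/3\Z.
$$
We also call $n=1$ admissible and put $\Gamma_1=\Z/3\Z$.

\begin{Th}\label{th:iso}
Let $V$ be a non-trivial Severi--Brauer surface over an arbitrary field $\F$, and let $G$ be a finite group.
\begin{enumerate}
\item[(i)] The group $G$ embeds into $\Aut(V)$ if and only if either $G$ embeds into $\Gamma_n\times\mu_3(\F)$ for some admissible $n$, or $\chr\F=3$ and $G$ is an elementary abelian $3$-group.
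\item[(ii)] The group $G$ embeds into $\Bir(V)$ if and only if it embeds either into $\Aut(V)$ or into $(\Z/3\Z)^2\times\mu_3(\F)$.
\end{enumerate}
\end{Th}

Over $\Q$ only $n=1$ is admissible, which gives Theorem~\ref{th:Q}.

We also describe the conjugacy classes. A subgroup of $\Bir(V)$ is \emph{linearizable} if it is conjugate to a subgroup of $\Aut(V)=A^*/\F^*$. The reduced norm induces a homomorphism $\nu\colon\Aut(V)\to\F^*/(\F^*)^3$, which will distinguish linearizable groups. The other finite groups come from the following construction.

\begin{definition}\label{def:standard}
Let $\LL\subset A$ be a cubic subfield. According to its type, we define a six-dimensional $\F$-vector space $M$, a cubic form $\Phi$ on $M$ depending on a parameter, a group $\mathcal{G}$ preserving $\Phi$, and a central simple algebra $B$.
\begin{enumerate}
\item[(C)] \emph{$\LL/\F$ is cyclic.} Let $\sigma$ generate its Galois group, and let $b\in\F^*$. Put
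$$
M=\LL\oplus\LL,\qquad \Phi(x,y)=N_{\LL/\F}(x)-bN_{\LL/\F}(y),\qquad B=(\LL/\F,\sigma,b).
$$
The group $\mathcal{G}$ consists of the maps $(x,y)\mapsto(\varepsilon\sigma^ix,\sigma^jy)$ with $\varepsilon\in\mu_3(\F)$.
\item[(S)] \emph{$\LL/\F$ is separable but not normal.} Let $M$ be its normal closure, $\KK\subset M$ the quadratic subfield, $\sigma$ a generator of $\mathcal{G}=\Gal(M/\KK)$, and $\beta\in\KK^*$. Put
$$
\Phi(x)=\Tr_{\KK/\F}\bigl(\beta N_{M/\KK}(x)\bigr),\qquad B=(M/\KK,\sigma,\beta).
$$
\item[(I)] \emph{$\LL/\F$ is inseparable.} Write $\LL=\F(\alpha)$ and $x'=dx/d\alpha$, and let $b\in\F$. Put
$$
M=\LL\oplus\LL,\qquad \Phi(x,y)=bx^3+y^3+(x^2y)''.
$$
The group $\mathcal{G}$ is generated by $(x,y)\mapsto(x,y+x')$. The algebra $B$ is generated by $\LL$ and an element $\partial$ with $\partial\alpha-\alpha\partial=1$ and $\partial^3=b$.
\end{enumerate}
A \emph{rotation} is an element of $\mathcal{G}$ with $i\not\equiv j\pmod 3$ in case (C), and a non-trivial element of $\mathcal{G}$ in the other cases. We impose the condition
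\begin{equation}\label{eq:cond}
B \text{ or } B^{\op} \text{ is isomorphic to } A \quad (\text{to } A\otimes\KK \text{ in case (S)}).
\end{equation}
Take a subgroup of $\mathcal{G}$ containing a rotation, and a four-dimensional subspace $W\subset M$ invariant under it, such that the cubic surface $S_W=\{\Phi=0\}\subset\PP(W)$ is regular. If $G\subset\Aut(S_W)$ is the induced group, we call $(S_W,G)$ a \emph{standard pair}.
\end{definition}

\begin{Th}\label{th:conj}
Let $V$ be a non-trivial Severi--Brauer surface over an arbitrary field.
\begin{enumerate}
\item[(i)] Two finite subgroups $G,G'\subset\Aut(V)$ are conjugate in $\Bir(V)$ if and only if they are conjugate in $\Aut(V)$, and this happens if and only if $|G|=|G'|$ and $\nu(G)=\nu(G')$.
\item[(ii)] The surface of every standard pair is birational to $V$. This gives a bijection between standard pairs up to projective equivalence and conjugacy classes of non-linearizable finite subgroups of $\Bir(V)$.
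\end{enumerate}
\end{Th}

This adds to Theorem~\ref{th:Q} even over $\Q$.

\begin{Cor}\label{cor:Q}
Let $\F=\Q$. The conjugacy classes of subgroups $(\Z/3\Z)^2\subset\Bir(V)$ are in bijection with the pairs $(\LL,\langle b\rangle)$, where $\LL$ is a cyclic cubic field, $\langle b\rangle$ is a subgroup of order $3$ in $\Q^*/(\Q^*)^3$, and $A\simeq(\LL/\Q,\sigma,b)$ for some $\sigma$. In particular, there are infinitely many such classes.
\end{Cor}

For Severi--Brauer varieties of higher prime degree, finite groups of biregular automorphisms were studied in~\cite{Savelyeva}, \cite{Sonina1}, \cite{SerovaVikulova} and~\cite{Samanta}. Our last result extends Theorem~\ref{th:iso}(ii) to these varieties, up to finitely many groups.

\begin{Th}\label{th:p}
For every odd prime $p$ there is a constant $c(p)$ such that the following holds. Let $V$ be a non-trivial Severi--Brauer variety of degree $p$ over a field $\F$ of characteristic zero.
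\begin{enumerate}
\item[(i)] If $\Bir(V)$ has an element of prime order $\ell\neq p$, then $V$ has a point over $\F(\zeta_\ell)$. In particular, $\ell\equiv1\pmod p$, and $\Bir(V)$ contains no involutions.
\item[(ii)] A finite group of order greater than $c(p)$ embeds into $\Bir(V)$ if and only if it embeds into $\Aut(V)$.
\item[(iii)] If the algebra of $V$ is cyclic and $\zeta_p\in\F$, then $(\Z/p\Z)^3$ embeds into $\Bir(V)$ but not into $\Aut(V)$.
\end{enumerate}
\end{Th}

For $p\geqslant5$ we do not determine the exceptional groups of small order, and our constant $c(p)$ is not explicit.

\begin{Remark}
Most of Theorem~\ref{th:iso}(i) can be extracted from earlier work. The shape of the groups is known from~\cite{Shramov1}, \cite{Savelyeva} and~\cite{Sonina1}, the admissibility criterion for cyclic groups is~\cite[Lemma 2.5]{Samanta} when $\chr\F\neq3$, and automorphisms coming from inseparable subfields appear in~\cite{ShramovVologodsky}. We include a short proof, since its details are needed for Theorem~\ref{th:conj}. Over perfect fields, the reduction of non-linearizable groups to cubic surfaces of Picard rank $3$ is due to Shramov~\cite{Shramov2} and Sonina~\cite{Sonina2}. Particular cubic models of $V$ were constructed in~\cite{Shramov3}, \cite{Vikulova} and~\cite{BSY}.
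\end{Remark}

The proofs go as follows. We stay over the given field and work with regular surfaces, which need not be smooth. A Galois-invariant divisor class has an obstruction in the Brauer group, and automorphisms preserve it. This shows that a non-linearizable group acts on a cubic surface and cyclically permutes three of its contractions to a Severi--Brauer surface. The orbit of an exceptional curve then yields the equation of the cubic. In the separable case this orbit consists of nine lines and we get a Cayley--Salmon equation. In the inseparable case it consists of three concurrent lines, and a derivation takes over the role of the Galois group.

Section~\ref{sec:prelim} contains two lemmas on division algebras of prime degree. Section~\ref{sec:SB} treats subgroups of $\Aut(V)$. In Section~\ref{sec:models} we describe the equivariant minimal models of $V$, and in Section~\ref{sec:cubic} we find their equations. Theorems~\ref{th:iso} and~\ref{th:conj} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{th:p} in Section~\ref{sec:p}.

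\textbf{Notation.} Fields are not assumed to be perfect. We write $\Fs\subset\Fb$ for a separable and an algebraic closure of $\F$, and $X_{\LL}$ for the extension of scalars of $X$ to $\LL$. If $\LL/\F$ is cyclic of degree $p$ with Galois group $\langle\sigma\rangle$, then $(\LL/\F,\sigma,b)$ is the algebra generated by $\LL$ and $u$, where $uxu^{-1}=\sigma(x)$ and $u^p=b$. The Severi--Brauer variety of $A^{\op}$ is denoted by $V^{\op}$.

\section{Preliminaries}\label{sec:prelim}

In this section $V$ is a non-trivial Severi--Brauer variety of odd prime degree $p$ over $\F$, and $A$ is its division algebra. We use the following standard facts (see~\cite{GS}). One has $\Aut(V)=A^*/\F^*$. A field splits $A$ if and only if $V$ has a point over it. The degree of every finite splitting field is divisible by $p$, and the splitting fields of degree $p$ are exactly the maximal subfields of $A$. Every $x\in A\setminus\F$ generates a maximal subfield, which is its centralizer. By the Skolem--Noether theorem, isomorphisms between simple subalgebras of $A$ are induced by conjugation.

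If $\LL\subset A$ is a cyclic maximal subfield, then $A=(\LL/\F,\sigma,b)$ for some $b$ which is not a norm from $\LL$. The normalizer of $\LL$ in $\Aut(V)$ is $(\LL^*/\F^*)\rtimes\langle\sigma\rangle$, and
\begin{equation}\label{eq:nrd}
\Nrd(x-yu)=N_{\LL/\F}(x)-bN_{\LL/\F}(y)\quad\text{for } x,y\in\LL.
\end{equation}
Let $\nu\colon\Aut(V)\to\F^*/(\F^*)^p$ be induced by the reduced norm $\Nrd$.

\begin{Lemma}\label{lemma:structure}
Let $G\subset\Aut(V)$ be a finite subgroup, let $G_0=G\cap\ker\nu$, and put $n=|G_0|$. Then $n$ is prime to $p$, and the following holds.
\begin{enumerate}
\item[(i)] If $n>1$, then $G_0$ is generated by the class of a primitive $n$-th root of unity $\zeta_n\in A$, the group $\mu_n(\F)$ is trivial, and $G$ normalizes the cyclic maximal subfield $\F(\zeta_n)$.
\item[(ii)] If $n=1$, then $G$ is an elementary abelian $p$-group. If moreover $|G|>p$, there are two possibilities. Either $\chr\F=p$ and $G\subset\LL^*/\F^*$ for a purely inseparable subfield $\LL$, or $\chr\F\neq p$ and $G\simeq(\Z/p\Z)^2$ is generated by the classes of elements $x,y$ with $xy=\zeta_pyx$, where $\zeta_p\in\F$.
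\end{enumerate}
\end{Lemma}

\begin{proof}
If $x\notin\F$ and $x^p=a\in\F$, then $t^p-a$ is the minimal polynomial of $x$. So $\Nrd(x)=a$ is not a $p$-th power. Hence $G_0$ has no elements of order $p$.

Assume that $n>1$. Every non-trivial element of $G_0$ lies in exactly one of the subgroups $C_{\LL}=G_0\cap(\LL^*/\F^*)$, where $\LL$ runs over the maximal subfields. Let $C_{\LL}\neq1$. An element of $G_0$ normalizing $C_{\LL}$ normalizes $\LL$. It acts trivially on $\LL$, because $|\Aut(\LL/\F)|$ divides $p$, and so it lies in $C_{\LL}$. Thus the conjugates of $C_{\LL}$ in $G_0$ contain $n-n/|C_{\LL}|\geqslant n/2$ non-trivial elements. There is therefore only one conjugacy class of non-trivial subgroups $C_{\LL}$, and $n-n/|C_{\LL}|=n-1$. This means that $G_0=C_{\LL}$.

If $x$ represents an element of $G_0$ and $a=x^n$, then $a^p=\Nrd(x)^n$. So $a$ is an $n$-th power in $\F$, and we may rescale $x$ to get $x^n=1$. Hence the image of $\mu_n(\LL)$ contains $G_0$. Comparing orders, we see that $\mu_n(\LL)$ maps isomorphically onto $G_0$. This proves (i).

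If $n=1$, then $G\simeq\nu(G)$ is elementary abelian. Commutators of representatives define a pairing $G\times G\to\mu_p(\F)$. Suppose that two representatives $x,y$ do not commute. Then they generate $A$, so pairing with them embeds $G$ into $\mu_p(\F)^2$. Now suppose that all representatives commute. Then $G\subset\LL^*/\F^*$ for a maximal subfield $\LL$. If $\LL$ has two distinct $\F$-embeddings $\iota_1,\iota_2$ into $\Fb$, then $x\mapsto\iota_1(x)/\iota_2(x)$ embeds $G$ into $\mu_p(\Fb)$. This proves (ii).
\end{proof}

We need Karpenko's incompressibility theorem, which holds over any field.

\begin{Th}[see \cite{Karpenko}]\label{th:Karpenko}
Every rational map $V\dashrightarrow V$ is dominant. Equivalently, a subfield $\F\subset\F_0\subset\F(V)$ that splits $A$ has transcendence degree $p-1$ over $\F$.
\end{Th}

Descriptions of $V$ by means of the reduced norm, such as the next one, go back to Saltman~\cite{Saltman}; see also~\cite{Matzri}.

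\begin{Lemma}\label{lemma:norm}
For every subspace $W\subset A$ of dimension $p+1$, the hypersurface $X=\{\Nrd=0\}\subset\PP(W)$ is geometrically integral and birational to $V$.
\end{Lemma}

\begin{proof}
A factor of $\Nrd|_W$ of positive degree less than $p$ would have a non-trivial zero over an extension of degree less than $p$. So $X$ is integral.

Write $A\otimes\F(V)=\End(E)$. The generic point of $V$ is a line $v$ in the $p$-dimensional space $E$. Some non-zero $w\in W\otimes\F(V)$ annihilates $v$, and it defines a rational map $V\dashrightarrow X$. The function field $\F_0\subset\F(V)$ of the image splits $A$, because $A\otimes\F_0$ has zero divisors. By Theorem~\ref{th:Karpenko} we get $\F_0=\F(X)$. Hence $X$ is geometrically integral, and in particular generically smooth. All partial derivatives of the determinant vanish at matrices of rank less than $p-1$, so $w$ has rank $p-1$. Therefore $v=\ker w$ is defined over $\F_0$, that is, $\F_0=\F(V)$.
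\end{proof}

\begin{Example}\label{ex:main}
Let $A=(\LL/\F,\sigma,b)$. Suppose that $W_1,W_2\subset\LL$ are $\sigma$-invariant subspaces of dimension at least $2$ whose dimensions add up to $p+1$. By~\eqref{eq:nrd} and Lemma~\ref{lemma:norm}, the hypersurface
$$
\{N_{\LL/\F}(x)=bN_{\LL/\F}(y)\}\subset\PP(W_1\oplus W_2)
$$
is birational to $V$. It is preserved by the maps $(x,y)\mapsto(\varepsilon\sigma^ix,\sigma^jy)$ with $\varepsilon\in\mu_p(\F)$. This action is faithful, since the eigenspaces of a non-trivial power of $\sigma$ on $\LL$ have dimension at most one. Hence
$$
(\Z/p\Z)^2\times\mu_p(\F)\subset\Bir(V).
$$
For $p=3$ and any $\F$, one can take $W_1=W_2=\ker\Tr_{\LL/\F}$. For any $p$ with $\zeta_p\in\F$, one can take sums of eigenspaces of $\sigma$.
\end{Example}

\section{Severi--Brauer surfaces}\label{sec:SB}

From now until the end of Section~\ref{sec:proofs} we have $p=3$. Recall Wedderburn's theorem that a division algebra of degree $3$ is cyclic (see~\cite[Chapter 7, Exercise 9]{GS}).

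\begin{Lemma}\label{lemma:aut}
The finite subgroups of $\Aut(V)$ are, up to isomorphism, those listed in Theorem~\ref{th:iso}(i). In particular, they have odd order.
\end{Lemma}

\begin{proof}
Let $\LL\subset A$ be a cyclic cubic subfield, and let $P$ be the $3$-torsion subgroup of $\LL^*/\F^*$. By Hilbert's Theorem 90, the map $x\mapsto\sigma(x)/x$ identifies $P$ with $\mu_3(\LL)=\mu_3(\F)$. In particular, $\sigma$ acts trivially on $P$.

For an admissible $n>1$ take $\LL=\F(\zeta_n)$, and for $n=1$ take any cyclic $\LL$. The normalizer of $\LL$ contains $(\mu_n(\LL)\times P)\rtimes\langle\sigma\rangle\simeq\Gamma_n\times\mu_3(\F)$. If $\chr\F=3$, the subfield $\F(u)$ is inseparable. The field $\F$ is infinite, so $\F(u)^*/\F^*$ is an infinite abelian group of exponent $3$. Thus all the listed groups occur.

Conversely, apply Lemma~\ref{lemma:structure} to a finite subgroup $G$. If $n=1$, we are done. If $n>1$, then $n$ is admissible and $G$ normalizes $\LL=\F(\zeta_n)$. Since $G/G_0$ has exponent dividing $3$, the group $C=G\cap(\LL^*/\F^*)$ is either $G_0$ or $G_0\times P$. Any $u\in A^*$ inducing $\sigma$ on $\LL$ satisfies $u^3\in\F^*$. So $G=C$ or $G=C\rtimes\langle u\rangle$, and $G$ embeds into $\Gamma_n\times\mu_3(\F)$.
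\end{proof}

\begin{Lemma}\label{lemma:conjaut}
Finite subgroups $G,G'\subset\Aut(V)$ with $|G|=|G'|$ and $\nu(G)=\nu(G')$ are conjugate in $\Aut(V)$.
\end{Lemma}

\begin{proof}
The number $n$ of Lemma~\ref{lemma:structure} is the same for both groups.

Suppose that $n>1$. After a conjugation, both groups have the same field $\LL=\F(\zeta_n)$ and the same subgroup $G_0$. Define $C$ and $C'$ as in the previous proof, and write $A=(\LL/\F,\sigma,b)$. An element inducing $\sigma^i$ on $\LL$ has reduced norm in $b^iN_{\LL/\F}(\LL^*)$, and $b$ has order $3$ modulo norms. So its image under $\nu$ determines $\sigma^i$. It follows that $|C|=|C'|$, and hence $C=C'$. If $G\neq C$, it also follows that there are representatives $u,u'$ of elements of $G,G'$ which both induce $\sigma$ and satisfy $u^3=u'^3$. The automorphism of $A$ that fixes $\LL$ and sends $u$ to $u'$ is inner, and it maps $G$ to $G'$.

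Suppose that $n=1$ and $G\neq1$. If $|G|=3$, the groups are generated by elements $x,x'$ with $x^3=x'^3$, and these are conjugate. If $|G|>3$ and $\chr\F=3$, the representatives of either group generate a copy of the purely inseparable field $\F(\nu(G)^{1/3})$. The isomorphism between these copies maps $G$ to $G'$. In the remaining case the groups are generated by $x,y$ and $x',y'$ with
$$
x^3=x'^3,\qquad y^3=y'^3,\qquad xy=\zeta_3yx,\qquad x'y'=\zeta_3^{\pm1}y'x'.
$$
The minus sign would give $A\simeq A^{\op}$, whereas the Brauer class of $A$ has order $3$. So $x\mapsto x'$, $y\mapsto y'$ defines an automorphism of $A$, which is inner.
\end{proof}

\begin{Lemma}\label{lemma:nu}
If finite subgroups $G,G'\subset\Aut(V)$ are conjugate in $\Bir(V)$, then $\nu(G)=\nu(G')$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lemma:structure}, every non-trivial element of $\nu(G)$ is the image of an element of order $3$. So by symmetry it suffices to prove the following: if $g,g'\in\Aut(V)$ have order $3$ and $\phi g=g'\phi$ with $\phi\in\Bir(V)$, then $\nu(g')$ is a power of $\nu(g)$.

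Represent $g,g'$ by $x,x'\in A^*$, and put $a=x^3$, $a'=x'^3$. Write $A\otimes\Fs=\End(E)$, and lift $\phi$ to a homogeneous polynomial map $f\colon E\to E$ of degree $d$ with coprime components. Then
$$
f\circ x=c\cdot x'\circ f\quad\text{for some } c\in(\Fs)^*.
$$
An element $\gamma\in\Gal(\Fs/\F)$ acts on $\End(E)$ as conjugation by a $\gamma$-semilinear bijection $s$ of $E$. This $s$ commutes with $x$ and $x'$. The map $sfs^{-1}$ is proportional to $f$, because $\phi$ is defined over $\F$. Conjugating the relation by $s$ gives $\gamma(c)=c$, so $c\in\F^*$. Applying the relation three times gives $a^d=c^3a'$.
\end{proof}

\begin{Lemma}\label{lemma:op}
The fixed scheme of a non-trivial automorphism of $V$ is a reduced closed point of degree $3$. For every non-trivial finite subgroup $G\subset\Aut(V^{\op})$ there is a birational map $V^{\op}\dashrightarrow V$ which takes $G$ into $\Aut(V)$.
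\end{Lemma}

\begin{proof}
The minimal polynomial of $x\in A\setminus\F$ equals its reduced characteristic polynomial. So taking the eigenvalue identifies the scheme of eigenlines of $x$ with $\operatorname{Spec}\F(x)$. This proves the first assertion.

By Lemma~\ref{lemma:structure}, the group $G$ has a non-trivial normal cyclic subgroup, so it preserves a closed point $P\in V^{\op}$ of degree $3$. The scheme $P_{\Fb}$ is curvilinear of length $3$. It does not lie on a line, since such a line would be unique and hence defined over $\F$. So the conics through $P$ define a $G$-equivariant quadratic Cremona map onto a Severi--Brauer surface. As the map has degree $2$, the Brauer class of this surface is $2[A^{\op}]=[A]$.
\end{proof}

\section{Minimal models}\label{sec:models}

A \emph{model} is a regular projective surface over $\F$ birational to $V$. We use the following facts about regular projective surfaces over an arbitrary field; see~\cite{Tanaka}, and~\cite[\S\S2--3]{BFSZ} for a summary.
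\begin{itemize}
\item A birational map is resolved by blowups of closed points, and a birational morphism is a composition of such blowups.
\item An integral curve $C$ with $C^2<0$ and $K_X\cdot C<0$ is a projective line over a finite extension $\F'$, satisfies $C^2=-[\F':\F]$, and is the exceptional curve of a blowup of a regular projective surface.
\item For an ample $\Q$-divisor $D$, the closed cone of curves is generated by its $(K_X+D)$-nonnegative part and finitely many curves.
\end{itemize}

Let $X$ be a model. It is geometrically integral. Comparing $X$ with $V$ through blowups, we see that $H^1(X,\mathcal{O}_X)=H^2(X,\mathcal{O}_X)=0$, that $K_X$ is not nef, and that $\Pic(X_{\Fs})$ is a lattice with a non-degenerate intersection form. We also see that every closed point of $X$ has degree divisible by $3$. Hence all intersection numbers of divisors on $X$ are divisible by $3$. Put $\Lambda(X)=\Pic(X_{\Fs})^{\Gal(\Fs/\F)}$. There is a natural exact sequence
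$$
0\to\Pic(X)\to\Lambda(X)\xrightarrow{\ \delta\ }\Br(\F).
$$
The map $\delta$ is $\Aut(X)$-invariant. Its image does not change under blowups, so it is the group of order $3$ generated by $[A]$.

A model $X$ with an action of a finite group $G$ is \emph{$G$-minimal} if $-K_X$ is ample and $\Pic(X)^G$ has rank $1$.

\begin{Lemma}\label{lemma:mmp}
Every model with an action of a finite group $G$ has an equivariant birational morphism onto a $G$-minimal model. Every finite subgroup $G\subset\Bir(V)$ acts biregularly on a $G$-minimal model.
\end{Lemma}

\begin{proof}
Let $X$ be a model with an action of $G$. Since $K_X$ is not nef, the $G$-invariant part of the closed cone of curves has a $K_X$-negative extremal ray. By the cone theorem and averaging, this ray is spanned by the sum $C$ of the curves in the orbit of an integral curve $C_1$.

Suppose that $C^2<0$. Then $C_1\cdot C<0$, so $C_1\simeq\PP^1_{\F'}$ and $C_1^2=-[\F':\F]$. All intersection numbers with $C_1$ are multiples of $[\F':\F]$, so the components of $C$ are pairwise disjoint. We contract them and start again.

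Suppose that $C^2>0$. For any invariant ample class $D$, the class $mC-D$ is effective for $m\gg0$. By extremality $D$ is proportional to $C$, so $X$ is $G$-minimal.

Suppose that $C^2=0$. By the Riemann--Roch theorem, $|mC|$ has a non-zero moving part for $m\gg0$. By extremality this part is proportional to $C$, so it has no base points. Its Stein factorization is a morphism $f\colon X\to Y$ onto a regular curve. We have $H^1(Y,\mathcal{O}_Y)\subset H^1(X,\mathcal{O}_X)=0$, so $\deg K_Y=-2$. The canonical class of the generic fiber has negative degree, hence degree $-2$. Thus $K_X\cdot f^*K_Y=4$, which is not divisible by $3$. So this case does not occur.

For the second assertion, normalize a projective surface with function field $\F(V)^G$ in the field $\F(V)$. Then alternately blow up the singular points and normalize. This process is $G$-equivariant, and by~\cite{Lipman} it ends with a regular surface. Now apply the first assertion.
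\end{proof}

\begin{Lemma}\label{lemma:rank1}
A model $X$ of Picard rank $1$ is isomorphic to $V$ or to $V^{\op}$.
\end{Lemma}

\begin{proof}
Let $H$ be the ample generator of $\Lambda(X)$, and write $-K_X=qH$ with $q>0$. Since $\delta(H)\neq0$ and $\delta(K_X)=0$, the number $q$ is divisible by $3$. By the Riemann--Roch theorem,
$$
N=h^0(X_{\Fb},H)\geqslant1+\tfrac{1}{2}(1+q)H^2\geqslant1+2H^2.
$$
On a suitable resolution of $X_{\Fb}$, the pullback of $|H|$ is the sum of a free linear system of class $D$ and a fixed divisor $Z$. If this system maps onto a curve in $\PP^{N-1}$, then $H^2\geqslant H\cdot D\geqslant N-1$, which is impossible. So the image is a surface, and
$$
H^2\geqslant H\cdot D\geqslant D^2\geqslant N-2\geqslant2H^2-1.
$$
Hence $H^2=H\cdot D=D^2=1$ and $N=3$. Then $Z\cdot H=Z^2=0$, so $Z=0$ by the Hodge index theorem. Thus $|H|$ defines a finite birational morphism $X_{\Fb}\to\PP^2$, which must be an isomorphism. So $X$ is a Severi--Brauer surface, and its Brauer class generates the image of $\delta$.
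\end{proof}

\begin{Cor}\label{cor:dP}
Let $X$ be a model with $-K_X$ ample, not isomorphic to $V$ or $V^{\op}$. Then $X$ is the blowup of $V$ or $V^{\op}$ at one point of degree $3$ or $6$, or at two distinct points of degree $3$. The surface $X_{\Fb}$ has only Du Val singularities. An inseparable center of degree $3$ gives one singular point, of type $\mathrm{A}_2$, and a separable center gives none. If $K_X^2=3$, then $|-K_X|$ embeds $X$ into $\PP^3$ as a cubic surface.
\end{Cor}

\begin{proof}
Apply Lemma~\ref{lemma:mmp} to the trivial group, and then Lemma~\ref{lemma:rank1}. The degrees of the centers are multiples of $3$, and their sum is less than $9$. If there are two centers, the second does not lie on the first exceptional curve, since the strict transform of that curve would then be orthogonal to $K_X$.

An extension of degree $3$ or $6$ is simple and has inseparable degree $m\leqslant3$. So over $\Fb$ a center is given in local coordinates by the ideal $(s,t^m)$. The blowup of this ideal is smooth for $m=1$, and otherwise has a single singular point, of type $\mathrm{A}_{m-1}$. Finally, a del Pezzo surface of degree $3$ with Du Val singularities is an anticanonically embedded cubic~\cite{Demazure}.
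\end{proof}

\begin{Prop}\label{prop:minimal}
Let $S$ be a $G$-minimal model not isomorphic to $V$ or $V^{\op}$. Then $S$ is the blowup of $V'\in\{V,V^{\op}\}$ at two points $P_1,P_2$ of degree $3$. Let $E_1,E_2$ be the exceptional curves, and let $H\in\Lambda(S)$ be the pullback of the class of a line.
\begin{enumerate}
\item[(i)] The group $\Aut(S)$ is an elementary abelian $3$-group. It has order $3$ unless the residue field of $P_1$ or $P_2$ is Galois over $\F$.
\item[(ii)] The $G$-orbit of $E_1$ consists of three curves, with classes
$$
E_1,\qquad 3H-2E_1,\qquad 6H-2E_1-3E_2.
$$
\end{enumerate}
\end{Prop}

\begin{proof}
Suppose that $S$ is the blowup of one point. Then some $g\in G$ acts as $-1$ on the orthogonal complement of $K_S$ in $\Lambda(S)$. Hence
$$
H+gH=-\frac{6}{K_S^2}K_S\in\Pic(S),
$$
whereas $\delta(H+gH)=2\delta(H)\neq0$. So there are two centers.

Now $\Lambda(S)$ has the orthogonal basis $H,E_1,E_2$, with $H^2=1$ and $E_i^2=-3$. A class $h$ with $h\cdot K_S=-3$ has the form $-K_S+b_1(H-E_1)+b_2(H-E_2)$ with $b_i\in\Z$. For such a class
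$$
h^2=3-2(b_1^2-b_1b_2+b_2^2),\qquad\delta(h)=(b_1+b_2)\delta(H).
$$
Thus exactly three of these classes satisfy $h^2=1$ and $\delta(h)=\delta(H)$, namely
$$
H_0=H,\qquad H_1=4H-E_1-2E_2,\qquad H_2=4H-2E_1-E_2.
$$
They are permuted by $\Aut(S)$. They form a basis of $\Lambda(S)\otimes\Q$, so $G$ permutes them transitively.

The stabilizer $\Sigma\subset\Aut(S)$ of $H$ is the group of automorphisms of $V'$ preserving $\{P_1,P_2\}$. Let $\LL_i$ be the residue field of $P_i$. By Lemma~\ref{lemma:op}, the subgroup of $\Sigma$ preserving each $P_i$ embeds into $\Aut(\LL_1/\F)\times\Aut(\LL_2/\F)$. So $\Sigma$ is finite. By Lemma~\ref{lemma:aut} it has odd order, and therefore it preserves each $P_i$. Thus $\Sigma$ acts trivially on $\Lambda(S)$, and $\Aut(S)/\Sigma\simeq\Z/3\Z$ permutes the $H_i$ cyclically. Assertion (ii) follows from the formula $3E_1=4H_0+H_1-2H_2$.

A non-trivial element of $\Sigma$ acts non-trivially on some $\LL_i$. Then $\LL_i$ is Galois, and the element permutes the three components of $E_i$ over $\Fs$ cyclically. So $\Aut(S)$ is a $3$-group acting faithfully on $\Pic(S_{\Fs})$. It preserves $\Lambda(S)$ and its orthogonal complement, and both have rank at most $4$. A finite $3$-subgroup of $\mathrm{GL}_4(\Q)$ has order at most $9$ by Minkowski's bound, and it has no elements of order $9$. This proves (i).
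\end{proof}

The next lemma is a version of the rigidity theorem of Segre and Manin (cf.~\cite[Chapter V]{Manin}).

\begin{Lemma}\label{lemma:rigid}
Let $S$ and $S'$ be $G$-minimal models with $K_S^2=3$. Then every $G$-equivariant birational map $S\dashrightarrow S'$ is an isomorphism.
\end{Lemma}

\begin{proof}
Resolve the map by morphisms $f\colon Z\to S$ and $f'\colon Z\to S'$, where $Z$ is a model, and put $D=f'^*(-K_{S'})$. The class $f_*D$ is $G$-invariant. Hence
$$
D=-\lambda f^*K_S-\sum m_iF_i,
$$
where $\lambda>0$ and the $F_i$ are the total transforms of the exceptional curves of the blowups composing $f$. The $F_i$ are pairwise orthogonal and $F_i^2\leqslant-3$. So $D^2>0$ implies $m_i<\lambda$ for all $i$.

Therefore $\lambda K_Z+D$ is the class of the effective divisor $R=\sum(\lambda-m_i)F_i$, whose support is the exceptional locus of $f$. Likewise, $K_Z+D$ is the class of an effective divisor $R'$ whose support is the exceptional locus of $f'$. Both $f'_*R\equiv(\lambda-1)K_{S'}$ and $f_*R'\equiv(1-\lambda)K_S$ are effective, so $\lambda=1$ and $R\equiv R'$. Intersecting with the nef classes $D$ and $-f^*K_S$, we see that $f$ and $f'$ contract the same curves.
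\end{proof}

\section{Cubic surfaces}\label{sec:cubic}

We now identify the $G$-minimal cubic surfaces with the standard pairs. In the inseparable case we use Jacobson's identity: if $\partial h-h\partial=h'$ for all $h$ in a field of characteristic $3$ with a derivation, then
\begin{equation}\label{eq:Jacobson}
(\partial+h)^3=\partial^3+h^3+h''.
\end{equation}
We regard $\F$-linear maps $W\to\LL$ as linear forms on $W$ with coefficients in $\LL$, and we apply $d/d\alpha$ to polynomials coefficientwise. This derivation has cube zero, and second derivatives of polynomials have coefficients in $\F$. For linear forms $x\neq0$ and $y$, and for $h=y/x$, we have
\begin{equation}\label{eq:Psi}
y^3+(x^2y)''=x^3(h^3+h'')=y(y-x')(y+x')+x(2x''y+x'y'+xy'').
\end{equation}

\begin{Lemma}\label{lemma:birational}
Let $M$, $\Phi$ and $B$ be as in (C), (S) or (I), and let $W\subset M$ be a subspace of dimension $4$. If~\eqref{eq:cond} holds, then $S_W$ is birational to $V$. Conversely, if $S_W$ is a model, then~\eqref{eq:cond} holds, in case (S) after multiplying $\beta$ by an element of $\F^*$.
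\end{Lemma}

\begin{proof}
In case (C) embed $M$ into $B$ by $(x,y)\mapsto x-yu$, and in case (I) by $(x,y)\mapsto x\partial+y$. In both cases $\Phi$ is the restriction of the reduced norm, by~\eqref{eq:nrd} and by~\eqref{eq:Jacobson} and~\eqref{eq:Psi}, respectively. Since $V^{\op}$ is birational to $V$ by Lemma~\ref{lemma:op}, the first assertion follows from Lemma~\ref{lemma:norm}. Conversely, suppose that $S_W$ is a model, so that it has no $\F$-points. Every four-dimensional space of $3\times3$ matrices contains a non-zero singular matrix, so $B$ is a division algebra. Lemmas~\ref{lemma:norm} and~\ref{lemma:rank1} now give~\eqref{eq:cond}.

Consider case (S). Suppose that $B\simeq A'\otimes\KK$, where $A'$ is $A$ or $A^{\op}$. We may assume that the isomorphism identifies $M$ with $\LL\otimes\KK$. Denote by a bar the automorphism of $A'\otimes\KK$ induced by the conjugation of $\KK/\F$. Then $\bar{u}$ induces $\sigma^{-1}$ on $M$, and $x\mapsto xu+\overline{xu}$ embeds $M$ into $A'$. Split $B$ so that $M$ becomes diagonal. Then $xu$ and $\overline{xu}$ are monomial matrices for the two different $3$-cycles, so the determinant of their sum is the sum of their determinants. This sum is $\Phi(x)$, and Lemma~\ref{lemma:norm} applies again.

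Conversely, over $\KK$ the surface $S_W$ is of type (C) for the extension $M/\KK$, with parameter $c=-\bar\beta/\beta$. If $S_W$ is a model, then by case (C) the algebra $(M/\KK,\sigma,c)$ or its opposite is $A\otimes\KK$. Multiplying $\beta$ by $\beta\bar\beta$ turns it into $c\cdot(-\beta)^3$, which defines the same algebra as $c$.
\end{proof}

\begin{Prop}\label{prop:normalform}
Let $S$ be a $G$-minimal model with $K_S^2=3$, where $G\subset\Aut(S)$. Then $(S,G)$ is isomorphic to a standard pair.
\end{Prop}

\begin{proof}
We use the notation of Proposition~\ref{prop:minimal}. If one of the two points has a Galois residue field, let it be $P_1$. Let $\LL$ be the residue field of $P_1$. Choose $r\in G$ that moves $E_1$. If $\LL$ is not Galois, then $G=\langle r\rangle$. We have $S\subset\PP(W)$, where $W=H^0(S,-K_S)^\vee$, and $G$ acts linearly on $W$.

We will construct a linear map $W\to M$ such that $\Phi$ pulls back to an equation of $S$, the group $G$ acts through $\mathcal{G}$ up to scalars, and $r$ acts as a rotation. Such a map is injective, because $S$ has no $\F$-points. Condition~\eqref{eq:cond} then follows from Lemma~\ref{lemma:birational}.

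\emph{The separable case.} Over $\Fs$ we have $E_1=e_1+e_2+e_3$. The classes
$$
\ell_{1i}=e_i,\qquad\ell_{2i}=H-E_1+e_i,\qquad\ell_{3i}=2H-E_1-E_2+e_i
$$
have degree $1$ and square $-1$. By the Riemann--Roch theorem they are classes of lines. Summing over $i$ and using Proposition~\ref{prop:minimal}(ii), we see that these nine lines are the components of the three curves in the orbit of $E_1$. The Galois group acts on them through the second index.

The sum $\ell_{1i}+\ell_{2j}+\ell_{3k}$ equals $-K_S$ exactly when $i,j,k$ are distinct. So we get six planes, indexed by permutations, and $G$ permutes them. The three even planes together cut out the nine lines, and so do the three odd planes. Hence an equation of $S$ is a linear combination of the two corresponding products of linear forms. Each of the nine lines is the intersection of an even plane and an odd plane.

Suppose that $\LL$ is Galois. Then the two triples of planes are Galois orbits, given by the conjugates of linear forms $x,y\colon W\to\LL$. So $S$ has an equation $N_{\LL/\F}(x)=bN_{\LL/\F}(y)$. The $3$-group $G$ preserves each triple. Hence $x\circ g=\lambda_g\sigma^{i(g)}(x)$ for $g\in G$, which defines a homomorphism $G\to\LL^*\rtimes\langle\sigma\rangle$. Recall that $g^3=1$. If $i(g)=0$, this gives $\lambda_g\in\mu_3(\F)$. If $i(g)=1$ for some $g$, it gives $N_{\LL/\F}(\lambda_g)=1$, and by Hilbert's Theorem 90 we can rescale $x$ so that $\lambda_g=1$ for this $g$. Then the image of $G$ lies in $\mu_3(\F)\times\langle\sigma\rangle$. We treat $y$ in the same way. Now $G$ acts through $\mathcal{G}$ up to scalars. The elements of $\mathcal{G}$ with $i\equiv j$ preserve the Galois orbit of each line $\{\sigma^sx=\sigma^ty=0\}$. Since $r$ moves $E_1$, it is a rotation.

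Suppose that $\LL$ is not Galois. Then the six planes form one Galois orbit, given by the conjugates of a linear form $x\colon W\to M$. The two triples are the orbits of $\Gal(M/\KK)$, so $S$ has an equation $\Tr_{\KK/\F}(\beta N_{M/\KK}(x))=0$. We have $x\circ r=\lambda\gamma(x)$ with $\lambda\in M^*$ and $\gamma\in\Gal(M/\F)$, where $\gamma^3=1$. If $\gamma=1$, then $r$ preserves all nine lines, which is false. So $\gamma$ generates $\mathcal{G}$, and Hilbert's Theorem 90 again allows us to make $\lambda=1$.

\emph{The inseparable case.} The curve $E_1\simeq\PP^1_{\LL}$ gives a line $\ell\subset S_{\LL}$ passing through a singular point $s$ of $S_{\Fb}$ of type $\mathrm{A}_2$. There are at most two singular points, so $r$ fixes $s$. The tangent cone at $s$ is a pair of distinct planes, and it contains all lines on $S_{\Fb}$ through $s$. The element $r$ preserves each of the two planes. So the three distinct lines $\ell$, $r\ell$, $r^2\ell$ lie in an $r$-invariant plane $\Pi=\{x=0\}$ defined over $\LL$. Since $r$ is unipotent and defined over $\F$, we have $x\circ r=x$ and $x'\circ r=x'$.

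The plane $\Pi$ is not defined over $\F$, since otherwise it would contain the curve $E_1+rE_1+r^2E_1$ of degree $9$. Hence $x'$ is not a multiple of $x$, as one sees by scaling one coefficient of $x$ to $1$.

We claim that $x'(s)=0$. Write an equation of $S$ with coefficients in $\F$ as $xQ+R$, where $R$ is a product of three linear forms over $\LL$ vanishing at $s$. Since the tangent cone is a pair of distinct planes, $Q|_\Pi$ vanishes at $s$ to order exactly $1$. Differentiating the coefficients gives $x'Q+xQ'+R'=0$. By the Leibniz rule, $R'$ vanishes at $s$ to order at least $2$. Restricting to $\Pi$ proves the claim.

Write $\ell=\{x=y=0\}$. The linear forms vanishing at $s$, taken modulo $x$, form a two-dimensional space. The element $r$ acts on it unipotently, fixing $x'$ but not $y$. So $x,x',y$ are linearly independent, and after rescaling $y$ we have
$$
y\circ r=y+x'+cx\quad\text{for some } c\in\LL.
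$$
The forms $\Psi=y^3+(x^2y)''$ and $x^3$ have coefficients in $\F$. By~\eqref{eq:Psi}, both vanish on the three lines $r^k\ell$, and hence on $E_1+rE_1+r^2E_1$. By degrees, this curve is the whole divisor of $x^3$ on $S$. So $\Psi/x^3$ is a constant $-b\in\F$ on $S$. The form $\Phi=bx^3+\Psi$ is non-zero modulo $x$, and so it is an equation of $S$.

It remains to remove $c$. Let $\partial=d/d\alpha$. The map $h\mapsto h^3+h''$ is additive. By~\eqref{eq:Jacobson} it kills $x'/x$, because the operator $\partial+x'/x$ is conjugate to $\partial$. So~\eqref{eq:Psi} gives $\Phi\circ r=\Phi+(c^3+c'')x^3$. Since $r$ preserves $S$, we get $c^3+c''=0$. By~\eqref{eq:Jacobson}, the operator $\partial-c$ on $\LL$ is nilpotent, so $\lambda'=c\lambda$ for some $\lambda\in\LL^*$. Replace $(x,y)$ by $(\lambda x,\lambda y)$. This multiplies $\Phi$ by $\lambda^3\in\F^*$ and gives $y\circ r=y+x'$.
\end{proof}

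\begin{Prop}\label{prop:converse}
If $(S,G)$ is a standard pair, then $S$ is a $G$-minimal model.
\end{Prop}

\begin{proof}
By Lemma~\ref{lemma:birational} the surface $S$ is a model, and by Corollary~\ref{cor:dP} its Picard rank is at most $3$. A rotation $r$ has order $3$, so it is enough to show that $r$ acts non-trivially on $\Pic(S)$. Suppose that it acts trivially.

In cases (C) and (S), the form $\Phi$ is a sum of two products of three linear forms over $\Fs$. A factor of the first product and a factor of the second define a line on $S_{\Fs}$. Two such lines defined by four different factors are disjoint. Indeed, otherwise they would share a non-smooth $\Fs$-point of the regular surface $S_{\Fs}$. In case (C), let $C$ be the sum of the lines $\{\sigma^ix=\sigma^iy=0\}$. In case (S), let $C$ be the sum of the lines $\{\sigma^ix=\sigma^i\tau x=0\}$, where $\tau\in\Gal(M/\F)$ has order $2$. Then $C$ is Galois-invariant and $C^2=-3$. The divisor $C+rC+r^2C$ is the sum of all nine lines, so its class is $-3K_S$. Our assumption gives $C\sim-K_S$, which contradicts $C^2=-3$.

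In case (I), formula~\eqref{eq:Psi} shows that $S_{\Fb}$ is singular along $\{x=x'=y=0\}$. By Corollary~\ref{cor:dP}, the forms $x,x',y$ are therefore linearly independent. Let $C\subset S$ be the pushforward of the line $\{x=y=0\}\subset S_{\LL}$. Then $x^3$ cuts out the divisor $C+rC+r^2C$, so $C\sim-K_S$ by our assumption. Thus $r^kC$ is cut out by a linear form $z_k$ with coefficients in $\F$. This form vanishes on one of the lines $\{x=0,\ y=jx'\}$, $j\in\{0,\pm1\}$, so it is a combination of $x,x',y$. It is not proportional to $x$, because $x'$ is not a multiple of $x$. Hence $S$ has an equation $z_0z_1z_2=cx^3$, and $S_{\Fb}$ is a cone. This contradicts Corollary~\ref{cor:dP}.
\end{proof}

\section{Proofs of Theorems~\ref{th:iso} and~\ref{th:conj}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:conj}]
Assertion (i) follows from Lemmas~\ref{lemma:conjaut} and~\ref{lemma:nu}.

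Let $G\subset\Bir(V)$ be a finite non-linearizable subgroup. By Lemma~\ref{lemma:mmp} it acts on a $G$-minimal model $S$. By Lemma~\ref{lemma:op}, this model is neither $V$ nor $V^{\op}$. So $(S,G)$ is isomorphic to a standard pair by Propositions~\ref{prop:minimal} and~\ref{prop:normalform}.

Conversely, a standard pair $(S,G)$ gives a $G$-minimal model by Proposition~\ref{prop:converse}, and hence a conjugacy class of subgroups of $\Bir(V)$. By Lemma~\ref{lemma:rigid}, these subgroups are not linearizable, and two pairs give the same class exactly when they are isomorphic. Finally, every isomorphism of anticanonically embedded surfaces is projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iso}]
Assertion (i) is Lemma~\ref{lemma:aut}. By Theorem~\ref{th:conj}(ii), a non-linearizable finite group is a subquotient of one of the groups $\mathcal{G}$, so it embeds into $(\Z/3\Z)^2\times\mu_3(\F)$. The latter group is contained in $\Bir(V)$ by Example~\ref{ex:main}.
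\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Q}]
A subgroup $G\simeq(\Z/3\Z)^2$ is not linearizable, so it comes from a standard pair of type (C) with $G=\mathcal{G}$. Put $\LL_0=\ker\Tr_{\LL/\Q}$. The representation $M$ is the sum of two non-isomorphic irreducible representations $\LL_0\oplus0$ and $0\oplus\LL_0$ and a trivial two-dimensional one. The action is faithful, so $W=\LL_0\oplus\LL_0$. For this $W$ the surface $S_W$ is always smooth, since its equation is a sum of two squarefree binary forms in separate variables.

An equivalence of two such pairs respects the decomposition of $W$, up to exchanging the summands. The exchange replaces $b$ by $b^{-1}$. A linear isomorphism $\LL_0\to\LL'_0$ that multiplies the norm by a constant matches the linear factors of the two norms. So it has the form $x\mapsto\lambda\iota(x)$, where $\iota\colon\LL\to\LL'$ is an isomorphism of fields. The condition $\lambda\LL_0'=\LL_0'$ forces $\lambda\in\Q$, so the constant is a cube. Thus the class of the pair determines $(\LL,\langle b\rangle)$, and it is clearly determined by these data.

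Finally, $b$ can be multiplied by any norm from $\LL$. The norms have infinite image in $\Q^*/(\Q^*)^3$, because infinitely many primes split in $\LL$.
\end{proof}

\section{Proof of Theorem~\ref{th:p}}\label{sec:p}

Here $\chr\F=0$, and $V$ is a non-trivial Severi--Brauer variety of odd prime degree $p$ with algebra $A$. We combine the relation between Euler characteristics and degrees of points from~\cite{ELW} with the use of boundedness of Fano varieties as in~\cite{PS}. For related applications of Chern numbers to birational automorphisms, see~\cite{Haution}.

\begin{Lemma}[cf.~\cite{ELW}]\label{lemma:chi}
Let $Z$ be a projective scheme of dimension at most $p-2$ over a field of characteristic zero. If $p$ divides the degrees of all closed points of $Z$, then it divides the Euler characteristic of every coherent sheaf on $Z$.
\end{Lemma}

\begin{proof}
By d\'evissage and resolution of singularities, it suffices to treat the structure sheaf of a smooth projective variety. Its Chern numbers are degrees of zero-cycles, so they are divisible by $p$. The denominators of the Todd polynomials of degree at most $p-2$ are prime to $p$. So the assertion follows from the Riemann--Roch theorem.
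\end{proof}

\begin{Cor}\label{cor:fibration}
There is no dominant rational map $V\dashrightarrow Y$ with $0<\dim Y<p-1$ whose generic fiber is geometrically rationally connected.
\end{Cor}

\begin{proof}
A smooth projective geometrically rationally connected variety has $\chi(\mathcal{O})=1$. If its dimension is at most $p-2$, then Lemma~\ref{lemma:chi} and the moving lemma give a closed point of degree prime to $p$ in each of its non-empty open subsets. Apply this to the generic fiber. Spreading out the resulting point gives a multisection which is finite and flat of degree prime to $p$ over an open subset of $Y$. Since $Y$ is geometrically unirational, this subset also has a closed point of degree prime to $p$. So $V$ has such a point, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:p}]
Assertion (iii) follows from Example~\ref{ex:main} and Lemma~\ref{lemma:structure}.

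Let us prove (i). Replace $\F$ by $\F(\zeta_\ell)$, and suppose that $V$ remains non-trivial. Let the element of order $\ell$ act on a smooth projective variety $X$ birational to $V$, and let $\pi\colon X\to Y$ be the quotient. The residue field extensions of $\pi$ have degree $1$ or $\ell$, so all closed points of $Y$ have degree divisible by $p$. The sheaf $\pi_*\mathcal{O}_X$ is a direct sum of $\ell$ torsion-free eigensheaves of rank one, including $\mathcal{O}_Y$. Let $\mathcal{L}$ be one of the others. The only cohomology of $\mathcal{O}_X$ is $H^0=\F$, so $\chi(\mathcal{O}_Y)=1$ and $\chi(\mathcal{L})=0$. On the other hand, a sufficiently negative line bundle embeds into both sheaves, with cokernels supported in dimension at most $p-2$. Lemma~\ref{lemma:chi} gives $\chi(\mathcal{O}_Y)\equiv\chi(\mathcal{L})\pmod p$, a contradiction. Thus $\F(\zeta_\ell)$ splits $A$, and its degree, which divides $\ell-1$, is divisible by $p$.

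We prove (ii) in three steps. Let $G\subset\Bir(V)$ be finite.

\emph{Step 1: a large group $G$ normalizes a torus.} The equivariant minimal model program (see~\cite{Prokhorov}) gives a $G$-Mori fiber space $X$ birational to $V$. Its generic fiber is geometrically rationally connected by~\cite{Zhang}. So by Corollary~\ref{cor:fibration} the base is a point, and $X$ is a Fano variety with terminal singularities. By~\cite{Birkar}, such varieties of dimension $p-1$ form a geometrically bounded family. Hence the automorphism group of $X$ is a linear algebraic group with at most $c_1$ geometric components, where $c_1$ depends only on $p$. Let $c_2$ bound the orders of finite subgroups of $\mathrm{GL}_{p-1}(\Z)$, and assume that
$$
|G|>c(p)=\max\{c_1,\ p^2,\ pc_2^{\,p-1}\}.
$$
Then the neutral component $\mathcal{A}$ of the automorphism group is non-trivial.

By Corollary~\ref{cor:fibration} applied to the rational quotient, every non-trivial connected $\F$-subgroup of $\mathcal{A}$ has an open orbit on $X$. In particular, $\mathcal{A}$ does not contain $\mathbb{G}_a$, so it is reductive. Let $T\subset\mathcal{A}$ be any maximal torus defined over $\F$. Then $T$ has dimension $p-1$, it has no non-trivial proper $\F$-subtori, and its open orbit $U$ is a $T$-torsor. Let $\widehat{T}$ be the character lattice, and let $\Theta\subset\mathrm{GL}(\widehat{T})$ be the image of the Galois group. The splitting field of $T$ gives $U$ a point, so it splits $A$. Hence $\Theta$ has an element $\theta$ of order $p$. Thus $\widehat{T}$ is a module of rank one over $\Z[\theta]\simeq\Z[\zeta_p]$. In particular, $\theta$ acts irreducibly on $\widehat{T}\otimes\Q$, and the only elements of finite order in $\mathrm{GL}(\widehat{T})$ commuting with $\theta$ are $\pm\theta^i$.

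We claim that $T$ can be chosen so that $G$ normalizes it. This is clear if $\mathcal{A}=T$. Otherwise the root system of $\mathcal{A}$ is non-empty and has fewer than $p$ irreducible components. So $\theta$ preserves each of them, and $\mathcal{A}$ is geometrically simple of rank $p-1$. It is classical that a homogeneous space of positive dimension under a simple group of rank $m$ has dimension at least $m$, with equality only for $\PP^m$. Hence $X$ is a Severi--Brauer variety, and it is non-trivial. As $|G|>p^2$, Lemma~\ref{lemma:structure} shows that $G$ normalizes a maximal subfield of its algebra, and therefore a maximal torus.

\emph{Step 2: $\Theta=\langle\theta\rangle$.} Put $C=G\cap T(\F)$. An automorphism of $U$ commuting with $T$ is a translation. So $G/C$ acts faithfully on $\widehat{T}$, and it commutes with $\Theta$. By (i) it has odd order, so $G/C\subset\langle\theta\rangle$. Hence $|C|>c_2^{\,p-1}$, and $C$ contains an element of order $e>c_2$.

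Evaluation at this element is a Galois-equivariant surjection $\widehat{T}\to\mu_e(\Fb)$. The commutator subgroup $\Theta'$ of $\Theta$ acts trivially on this cyclic quotient. If $\Theta'\neq1$, then $\Theta'$ has no non-zero invariants in $\widehat{T}$ by irreducibility, so $\sum_{\gamma\in\Theta'}\gamma=0$. Then $e$ divides $|\Theta'|\leqslant c_2$, a contradiction. Thus $\Theta$ is abelian, and $\Theta\subset\{\pm\theta^i\}$.

We have $\Pic(U_{\Fb})=0$ and $\Fb[U]^*/\Fb^*\simeq\widehat{T}$. So the kernel of $\Br(\F)\to\Br(U)$ is a quotient of $H^1(\Theta,\widehat{T})$. This kernel contains the class of $A$, which has order $p$. If $-1\in\Theta$, then $H^1(\Theta,\widehat{T})$ is killed by $2$, which is impossible. So $\Theta=\langle\theta\rangle$.

\emph{Step 3: the embedding.} The splitting field $\LL$ of $T$ is now cyclic of degree $p$. It splits $A$, so it embeds into $A$. The character lattice of the torus $T'=R_{\LL/\F}\mathbb{G}_m/\mathbb{G}_m$ is also a module of rank one over $\Z[\theta]$. Every ideal class of this ring contains an ideal prime to $|C|$. Hence there is a $\Z[\theta]$-linear isogeny $T\to T'$ of degree prime to $|C|$. It embeds $C$ into $T'(\F)=\LL^*/\F^*$, where $\langle\theta\rangle$ acts as $\Gal(\LL/\F)$. Since $1+\theta+\ldots+\theta^{p-1}=0$, every element of $G\setminus C$ acts on $U$ with order $p$. So $G$ is $C$ or $C\rtimes\langle\theta\rangle$. In both cases it embeds into $(\LL^*/\F^*)\rtimes\Gal(\LL/\F)\subset\Aut(V)$.
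\end{proof}

\end{document}
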